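\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dt}{\,\mathrm{d}t}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

\begin{document}

\title[Heavy-tailed least squares: a short proof]{A short proof of the convergence rate of least squares with heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

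\begin{abstract}
Han and Wellner proved that the least squares estimator over a bounded class with entropy exponent $\alpha\in(0,2)$ has $L_2$ loss
\[
\mathcal{O}_{\mathbf P}\big(n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}\big)
\]
when the errors are independent of the covariates and have an $L_{p,1}$ moment. We give a short proof that quotes no result from empirical process theory. It consists of one symmetrization, one integral over the level sets of the errors, and one telescoping sum, which serves for both uniform and bracketing entropy. The proof bounds the expected \emph{squared} loss for every $p\geq1$, also when the errors are dependent and the class is centered. A separate short construction shows that the rate is attained for every $p$, without logarithmic loss.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and problems}
Let the data be generated by
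\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the $X_i$'s are i.i.d.\ with law $P$, the vector $\xi=(\xi_1,\ldots,\xi_n)$ is independent of the $X_i$'s, and $f_0$ lies in a known class $\F$. A least squares estimator (LSE) $\hat f_n$ minimizes $\sum_i(Y_i-f(X_i))^2$ over $f\in\F$. We measure the size of $\G\equiv\F-f_0$ by the following condition.
\begin{enumerate}
\item[(F)] Every $g\in\G$ takes values in $[-1,1]$, and for some $\alpha\in(0,2)$ and $A\geq1$ one of the following holds for all $u>0$:
\begin{enumerate}
\item[(F1)] $\log\mathcal N(u\pnorm{F}{L_2(Q)},\G,L_2(Q))\leq Au^{-\alpha}$ for all finitely discrete probability measures $Q$, where $F$ is an envelope of $\G$ with $PF^2\leq A$;
\item[(F2)] $\log\mathcal N_{[\,]}(u,\G,L_2(P))\leq Au^{-\alpha}$.
\end{enumerate}
\end{enumerate}
For light-tailed errors the LSE converges at the rate $n^{-1/(2+\alpha)}$; see \cite{BM,vdG}. Han and Wellner \cite[Theorem 3]{HW} proved that an $L_{p,1}$ moment with $p\geq1$ gives
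\begin{equation}\label{eq:rate}
\pnorm{\hat f_n-f_0}{L_2(P)}=\mathcal O_{\mathbf P}(\delta_n),\qquad \delta_n\equiv n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}.
\end{equation}
Their errors are mean-zero and identically distributed, and either they are independent of each other or $\F$ is $P$-centered. For i.i.d.\ errors with $p\geq2$ they also obtained $\E\pnorm{\hat f_n-f_0}{L_2(P)}=\mathcal O(\delta_n)$.

The proof in \cite{HW} has four parts:
\begin{enumerate}[(i)]
\item two local maximal inequalities, one for (F1) and one for (F2), quoted from \cite{vdVW11,vdVW} and applied at a radius tuned to each sample size $k\leq n$;
\item a multiplier inequality, proved through the order statistics of the errors;
\item the contraction principle and a peeling argument;
\item for the bound in expectation, a moment form of Talagrand's concentration inequality \cite{GLZ}.
\end{enumerate}
Later work has widened the setting. Kuchibhotla and Patra \cite{KP} allow the errors to depend on the covariates, assuming a bounded conditional variance, and Ding, Li and Xue \cite{DLX} also treat infinite variance and non-Donsker classes. These papers work under different hypotheses and develop further maximal inequalities. Our concern is the original theorem.

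\begin{question}
Can \eqref{eq:rate} be derived from (F) by a direct and elementary argument?
\end{question}

We show that it can. Symmetrization bounds $n\,\E\pnorm{\hat f_n-f_0}{L_2(P)}^2$ by a multiple of
\begin{equation}\label{eq:idea}
\E\sup_{g\in\G}\sum_{i=1}^n w_i\Big(\epsilon_i\phi_i(g(X_i))-\lambda g^2(X_i)\Big),\qquad w_i\equiv1+\abs{\xi_i},
\end{equation}
where the $\epsilon_i$'s are random signs, the $\phi_i$'s are $1$-Lipschitz and $\lambda>0$. The main point is that the negative quadratic term, or \emph{offset}, can be given the same weight $w_i$ as the term before it. This is possible because $\xi_i$ is independent of $X_i$. The sum in \eqref{eq:idea} is then linear in the weights, so it is an integral of unweighted sums over the sets $\{i:w_i>t\}$. Each such sum carries its own offset and needs no localization. One telescoping argument bounds it under either form of (F). Thus (i), (iii) and (iv) are not needed, and (ii) reduces to a single integral.

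Several ingredients come from earlier work. Offset processes were introduced by Rakhlin and Sridharan \cite{RS}. Our symmetrization adapts that of Liang, Rakhlin and Sridharan \cite{LRS}, whose bound in expectation assumes bounded errors and uses an unweighted offset. Splitting multipliers along level sets is classical (see \cite{GZ} and \cite[Chapter 10]{LT}). It is the integral form of the summation by parts in \cite{HW}, and bounding the size of the level sets by Jensen's inequality is their idea. What we add is the weighted offset, and the form of chaining in Section \ref{sec:proofoffset}.

Section \ref{sec:offset} states the inequality for unweighted sums and Section \ref{sec:lse} the results on the LSE. The whole proof of \eqref{eq:rate} is in Sections \ref{sec:proofoffset} and \ref{sec:proofupper}. Section \ref{sec:prooflower} proves the lower bound and is independent of them.

\subsection{Notation}
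Throughout,
\[
\theta\equiv\frac{\alpha}{2+\alpha}\in\Big(0,\frac12\Big),\qquad \pnorm{\xi_1}{p,1}\equiv\int_0^\infty\Prob(\abs{\xi_1}>t)^{1/p}\dt .
\]
We write $\mathcal N$ for covering numbers by closed balls and $\mathcal N_{[\,]}$ for bracketing numbers. A class is $P$-centered if $Pg=0$ for all its members. As in \cite{HW}, $\F$ is countable and $\hat f_n$ is measurable; statement numbers for \cite{HW} refer to the arXiv version. The $\epsilon_i$'s are independent uniform signs, independent of everything else. For $a>0$, let $[x]_a\equiv(-a)\vee(x\wedge a)$ be $x$ clipped at level $a$; vectors are clipped coordinatewise. The Euclidean norm is $\pnorm{\cdot}{}$. Constants $C$ depend only on $\alpha$ and $A$.

\section{The offset inequality}\label{sec:offset}

Entropy enters the upper bound only through the following estimate, which does not involve the errors.

\begin{proposition}\label{prop:offset}
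Suppose (F) holds. Let $\phi_1,\ldots,\phi_k:[-1,1]\to\R$ be $1$-Lipschitz with $\phi_i(0)=0$, and let $M\geq1$. Then
\[
\E\sup_{g\in\G}\sum_{i=1}^k\Big(\epsilon_i\phi_i(g(X_i))-\frac{12}{M}g^2(X_i)\Big)\leq CM^{1-2\theta}k^\theta .
\]
\end{proposition}

\begin{remark}
Under (F1) this is essentially the chaining bound of \cite[Section 5.1]{LRS}. Under (F2) the usual tool would be the adaptive truncation of Bass \cite{Bass} and Ossiander \cite{Oss}, with nested partitions and stopping times. We instead telescope the clipped residuals of arbitrary nets, which covers both cases at once. Clipped distances are familiar from the theory of Bernoulli processes \cite{Tal,BL}, and clipped residuals also appear in \cite{BMM}.
\end{remark}

\section{Nonparametric regression: rates for the LSE}\label{sec:lse}

\subsection{Upper bound}

\begin{assumption}\label{ass}
In the model \eqref{eq:model} the errors are integrable, and one of the following holds:
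\begin{enumerate}
\item[(A1)] $\G$ is $P$-centered;
\item[(A2)] $\xi_1,\ldots,\xi_n$ are independent and mean-zero.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:upper}
Suppose (F) and Assumption \ref{ass} hold. Let $\psi(x)\equiv x\wedge x^\theta$ and $\bar\mu\equiv1+n^{-1}\sum_i\E\abs{\xi_i}$. Then for every $n$,
\begin{equation}\label{eq:general}
\E\pnorm{\hat f_n-f_0}{L_2(P)}^2\leq\frac{C\bar\mu^{1-2\theta}}{n}\bigg[n^\theta+\int_0^\infty\psi\bigg(\sum_{i=1}^n\Prob(\abs{\xi_i}>t)\bigg)\dt\bigg].
\end{equation}
In particular, if the $\xi_i$'s are identically distributed, then for every $p\geq1$,
\begin{equation}\label{eq:main}
\E\pnorm{\hat f_n-f_0}{L_2(P)}^2\leq C\big(1+\pnorm{\xi_1}{p,1}\big)^{2-2\theta}\,\delta_n^2 .
\end{equation}
\end{theorem}

If $\F$ is $P$-centered then so is $\G$. Hence \eqref{eq:main}, with the inequalities of Markov and Jensen, gives both assertions of \cite[Theorem 3]{HW}. It also shows that the bound in expectation needs neither $p\geq2$ nor, for a centered class, independence among the errors.

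\begin{remark}\label{rmk:weak}
For $1<p<1+2/\alpha$, a tail bound $\Prob(\abs{\xi_i}>t)\leq Kt^{-p}$ is enough for the rate $\delta_n$. Indeed, the integral in \eqref{eq:general} is then at most $(Kn)^{1/p}\int_0^\infty\psi(t^{-p})\dt$, and the last integral is finite.
\end{remark}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $P$ be an atomless law on $[0,1]$ and $\alpha\in(0,2)$. Let the errors be i.i.d.\ and mean-zero, let $T\geq1$ satisfy $n\Prob(\abs{\xi_1}\geq T)\geq1$, and put
\[
\Lambda\equiv\int_{1/2}^T\big(n\Prob(\abs{\xi_1}>t)\big)^\theta\dt .
\]
There is a finite class $\F$, containing $f_0=0$ and satisfying (F) with $A$ depending only on $\alpha$, such that with probability at least $1/88$ every LSE obeys
\[
\pnorm{\hat f_n-f_0}{L_2(P)}^2\geq\frac1{20}\Big(1\wedge\frac{\Lambda}{n}\Big).
\]
\end{theorem}

Two error laws with $\pnorm{\xi_1}{p,1}=1$ give the two terms of $\delta_n$.
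\begin{itemize}
\item For uniform signs and $T=1$, we have $\Lambda/n=\frac12n^{-2/(2+\alpha)}$.
\item Let $\xi_1=\pm n^{1/p}$ with probability $1/(2n)$ each, and $\xi_1=0$ otherwise. With $T=n^{1/p}$, we have $\Lambda/n\geq\frac12n^{-1+1/p}$.
\end{itemize}
So $\delta_n$ is the exact worst-case rate for every $p\geq1$. This contains \cite[Theorem 4]{HW}, which loses a factor $(\log n)^2$ and requires $p$ to grow with $n$. As there, the class and the error law may depend on $n$.

\begin{remark}
At the critical value $p=1+2/\alpha=1/\theta$, the $L_{p,1}$ condition cannot be weakened. For a fixed law with $\pnorm{\xi_1}{p,1}=\infty$ we may let $T\to\infty$ with $n$. Then $\Lambda/n^\theta\to\infty$, so the rate $n^{-1/(2+\alpha)}$ does not hold uniformly over the classes in Theorem \ref{thm:lower}.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:offset}}\label{sec:proofoffset}

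Let $a_j\equiv M2^{-j}$ and $H_j\equiv(k/a_j^2)^\theta$ for $j\geq0$.

\medskip
\noindent\textbf{(Step 1: nets.)} For each $j\geq1$ we find a map $\pi_j$ from $\G$ into a set of at most $e^{AH_j}$ functions with values in $[-1,1]$, and a random variable $V_j$, such that
\begin{equation}\label{eq:net}
\sup_{g\in\G}\sum_{i=1}^k\big((g-\pi_jg)^2(X_i)\wedge a_j^2\big)\leq a_j^2V_j,\qquad \E V_j\leq(A+2)H_j .
\end{equation}
Both may depend on $X_1,\ldots,X_k$. Take $u\equiv H_j^{-1/\alpha}$, so that $u^{-\alpha}=ku^2/a_j^2=H_j$. Centers of balls and ends of brackets may be clipped to $[-1,1]$.

Under (F1), apply the condition to the empirical measure of $X_1,\ldots,X_k$, and let $\pi_jg$ be the center of a ball containing $g$. Then \eqref{eq:net} holds with $V_j\equiv(u^2/a_j^2)\sum_iF^2(X_i)$.

Under (F2), let $\pi_jg$ be the lower end of a bracket containing $g$. Let $\Delta_b$ be the width of the $b$-th bracket, so $P\Delta_b^2\leq u^2$, and put $V_j\equiv\max_b\sum_i\big((\Delta_b^2(X_i)/a_j^2)\wedge1\big)$. By Jensen's inequality and $e^x\leq1+2x$ on $[0,1]$,
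\[
\E V_j\leq\log\E e^{V_j}\leq\log\Big(e^{AH_j}\big(1+2u^2/a_j^2\big)^k\Big)\leq(A+2)H_j .
\]

\medskip
\noindent\textbf{(Step 2: telescoping.)} For all $x,y\in\R$ and $a>0$,
\begin{equation}\label{eq:clip}
\big\lvert[x]_a-[y]_{a/2}-[x-y]_a\big\rvert+\frac{[x-y]_a^2}{2a}\leq\frac{12}{a}\big([x]_a^2+[y]_{a/2}^2\big).
\end{equation}
Indeed, if $\abs x\vee\abs y\leq a/2$, nothing is clipped and the left side is at most $(x^2+y^2)/a$. Otherwise the left side is at most $3a$ and the right side is at least $3a$.

Fix the $X_i$'s and put $\pi_0g\equiv0$. For $g\in\G$ and $j\geq0$ define vectors in $\R^k$ by
\[
r_j\equiv\big(\phi_i(g(X_i))-\phi_i(\pi_jg(X_i))\big)_{i\leq k},\qquad z_j\equiv[r_j]_{a_j},\qquad h_j\equiv[r_j-r_{j+1}]_{a_j}.
\]
Then $z_0=(\phi_i(g(X_i)))_{i\leq k}$ because $M\geq1$, and $z_j\to0$ because $a_j\to0$. The Lipschitz property gives $\pnorm{z_0}{}^2\leq\sum_ig^2(X_i)$ and, by \eqref{eq:net}, $\pnorm{z_j}{}^2\leq a_j^2V_j$ for $j\geq1$. Applying \eqref{eq:clip} in each coordinate,
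\[
\ip{\epsilon}{z_j-z_{j+1}}\leq W_j+\frac{12}{a_j}\big(\pnorm{z_j}{}^2+\pnorm{z_{j+1}}{}^2\big),\qquad
W_j\equiv\max_{g\in\G}\Big(\ip{\epsilon}{h_j}-\frac{\pnorm{h_j}{}^2}{2a_j}\Big).
\]
Since $\abs{W_j}\leq2ka_j$, we may sum over $j\geq0$. For every $g\in\G$ this gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^k\Big(\epsilon_i\phi_i(g(X_i))-\frac{12}{M}g^2(X_i)\Big)\leq\sum_{j\geq0}W_j+18\sum_{j\geq1}a_jV_j .
\end{equation}
The vector $h_j$ depends on $g$ only through $(\pi_jg,\pi_{j+1}g)$, so it takes at most $e^{2AH_{j+1}}$ values. For each value $h$, the bound $\cosh x\leq e^{x^2/2}$ gives $\E_\epsilon\exp\big(\ip{\epsilon}{h}/a_j-\pnorm{h}{}^2/(2a_j^2)\big)\leq1$. Hence
\[
\E_\epsilon W_j\leq a_j\log\E_\epsilon e^{W_j/a_j}\leq2Aa_jH_{j+1}=4Aa_{j+1}H_{j+1}.
\]
Take the supremum over $g$ in \eqref{eq:sum}, then the expectation over the signs, and then over the $X_i$'s. The result is at most
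\[
(22A+36)\sum_{j\geq1}a_jH_j=(22A+36)\,k^\theta\sum_{j\geq1}a_j^{1-2\theta}\leq CM^{1-2\theta}k^\theta,
\]
since $\theta<1/2$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:proofupper}

Write $\hat g\equiv\hat f_n-f_0$ and $w_i\equiv1+\abs{\xi_i}$.

\medskip
\noindent\textbf{(Step 1: symmetrization.)} Let $\E_*$ denote expectation conditional on $\xi$ under (A1), and ordinary expectation under (A2). In both cases, under $\E_*$, the pairs $(X_i,\xi_i)$ are independent, $X_i$ is independent of $\xi_i$, and $\E_*\xi_ig(X_i)=0$ for $g\in\G$. Put $\mu\equiv n^{-1}\sum_i\E_*w_i\geq1$, which is a constant under $\E_*$, and
\[
\ell_i(g)\equiv2\xi_ig(X_i)-g^2(X_i),\qquad q_i(g)\equiv\frac{w_i}{\mu}\,g^2(X_i).
\]
Then $\sum_i\E_*q_i(g)=-\sum_i\E_*\ell_i(g)=nPg^2$. Also $\sum_i\ell_i(\hat g)\geq0$, because $\hat f_n$ fits the data at least as well as $f_0$. Dropping the argument $g$, we get
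\[
nP\hat g^2\leq\sup_{g\in\G}\Big(2\sum_i\ell_i+nPg^2\Big)=\sup_{g\in\G}\sum_i\big(2\ell_i-2\E_*\ell_i-\E_*q_i\big).
\]
Let primes refer to an independent copy of the pairs under $\E_*$, and put $v_i\equiv2\ell_i+q_i/2$. Then $2\ell_i-2\ell_i'-q_i'=(v_i-v_i')-(q_i+q_i')/2$. Exchanging the $i$-th pair with its copy changes the sign of $v_i-v_i'$ and preserves $q_i+q_i'$. By Jensen's inequality and this symmetry,
\[
n\E_*P\hat g^2\leq\E_*\sup_{g\in\G}\sum_i\Big(\epsilon_i(v_i-v_i')-\frac{q_i+q_i'}{2}\Big)\leq\E_*\sup_{g\in\G}\sum_i\big(2\epsilon_iv_i-q_i\big).
\]
Now $2v_i=10w_i\phi_i(g(X_i))$, where
\[
\phi_i(x)\equiv\frac{8\xi_ix+(w_i/\mu-4)x^2}{10w_i}.
\]
This function vanishes at $0$ and is $1$-Lipschitz on $[-1,1]$, as $8\abs{\xi_i}+2w_i+8=10w_i$. Taking full expectations,
\begin{equation}\label{eq:sym}
n\E P\hat g^2\leq10\,\E\sup_{g\in\G}\sum_{i=1}^nw_i\Big(\epsilon_i\phi_i(g(X_i))-\frac{g^2(X_i)}{10\mu}\Big).
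\end{equation}

\medskip
\noindent\textbf{(Step 2: level sets.)} Since $w_i=\int_0^\infty\mathbf 1\{w_i>t\}\dt$, the supremum in \eqref{eq:sym} is at most $\int_0^\infty S_t\dt$, where
\[
S_t\equiv\sup_{g\in\G}\sum_{i:\,w_i>t}\Big(\epsilon_i\phi_i(g(X_i))-\frac{g^2(X_i)}{10\mu}\Big).
\]
Let $N_t\equiv\#\{i:w_i>t\}$. Then $0\leq S_t\leq N_t$, because $0\in\G$ and $\abs{\phi_i}\leq1$. Given $\xi$, the index set, the $\phi_i$'s and $\mu$ are fixed, while the $X_i$'s are still i.i.d.\ with law $P$. Proposition \ref{prop:offset} with $M=120\mu$, followed by H\"older's inequality, gives
\[
\E S_t\leq C\,\E\big[\mu^{1-2\theta}N_t^\theta\big]\leq C\bar\mu^{1-2\theta}(\E N_t)^\theta .
\]
Here we used $\E\mu=\bar\mu$ and $(1-2\theta)+\theta\leq1$. Together with $\E S_t\leq\E N_t$, this yields
\[
n\E P\hat g^2\leq C\bar\mu^{1-2\theta}\int_0^\infty\psi(\E N_t)\dt .
\]
This is \eqref{eq:general}, since $N_t=n$ for $t<1$ and $\E N_{1+t}=\sum_i\Prob(\abs{\xi_i}>t)$.

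For \eqref{eq:main}, let $s\equiv\theta\vee(1/p)\in[\theta,1]$, so that $\psi(x)\leq x^s$ and $n^{s-1}=\delta_n^2$. The bracket in \eqref{eq:general} is at most $n^s(1+\pnorm{\xi_1}{p,1})$, and $\bar\mu\leq1+\pnorm{\xi_1}{p,1}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

As in \cite{HW}, we keep all nonzero members of $\F$ away from $0$, so that it suffices to find one that fits the data better than $0$.

Composing with the distribution function of $P$, we may take $P$ uniform. Choose disjoint intervals $J_1,\ldots,J_n\subset[0,1/2)$ of lengths $\abs{J_j}=j^{-1/\theta}/4$; they fit because $1/\theta>2$. Cut each into $L$ equal cells. Here $L$ is a power of $2$ so large that, with probability at least $1-1/88$, no cell contains two of the $X_i$'s. Let $\delta^2\equiv1\wedge(\Lambda/(10n))$. The class $\F$ consists of $0$ and all functions
\[
s_0\,\delta\,\mathbf 1_{[1/2,1]}+\sum_{j=1}^ns_j\mathbf 1_{I_j},\qquad s_0\in\{\pm1\},\quad s_j\in\{0,\pm1\},\quad I_j\text{ a cell of }J_j .
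\]

\medskip
\noindent\textbf{(Step 1: entropy.)} Fix an integer $m\geq1$. We bracket $f\in\F$ piece by piece, recording its value on $[1/2,1]$ exactly. For $j>m$, use $\pm\mathbf 1_{J_j}$. For $j\leq m\wedge n$, let $K_j$ be the least power of $2$ with $K_j\geq(m/j)^{1/\theta}$. If $K_j\geq L$, record $f$ on $J_j$ exactly. Otherwise cut $J_j$ into $K_j$ equal blocks and use $\pm\mathbf 1_B$, where $B$ is the block containing $I_j$. Either way there are at most $3K_j$ choices. So there are at most
\[
3\prod_{j\leq m}6(m/j)^{1/\theta}\leq3\big(6e^{1/\theta}\big)^m
\]
brackets, each of squared size at most $m^{1-1/\theta}+\sum_{j>m}j^{-1/\theta}\leq2m^{-2/\alpha}$. For $u<2$, taking $m=\lceil(2/u)^\alpha\rceil$ gives (F2). For $u\geq2$ one bracket suffices.

\medskip
\noindent\textbf{(Step 2: beating $0$.)} Let $E_j(t)$ be the event that $X_i\in J_j$ and $\abs{\xi_i}>t$ for some $i$. Put $Z_j\equiv\int_{1/2}^T\mathbf 1_{E_j(t)}\dt$ and $Z\equiv\sum_jZ_j$. For $t<T$ we have $x\equiv n\Prob(\abs{\xi_1}>t)\in[1,n]$. For each of the $\lfloor x^\theta\rfloor\geq x^\theta/2$ indices $j\leq x^\theta$,
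\[
\Prob(E_j(t))\geq1-e^{-x\abs{J_j}}\geq1-e^{-1/4}\geq1/5 .
\]
Hence $\E Z\geq\Lambda/10$. For $j\neq l$, the complements of $E_j(t)$ and $E_l(t')$ have probabilities of the form $(1-b)^n$ and $(1-b')^n$, and their intersection has probability $(1-b-b')^n\leq(1-b)^n(1-b')^n$. So $\mathrm{Cov}(Z_j,Z_l)\leq0$. As $Z_j\leq T-1/2\leq\Lambda$, we get $\mathrm{Var}\,Z\leq\Lambda\,\E Z\leq10(\E Z)^2$. The Paley--Zygmund inequality now gives
\[
\Prob(Z>\Lambda/20)\geq\Prob(Z>\E Z/2)\geq\frac{(\E Z)^2}{4\,\E Z^2}\geq\frac1{44}.
\]

Thus, with probability at least $1/88$, we have $Z>\Lambda/20$ and no cell contains two of the $X_i$'s. On this event define $f\in\F$ as follows. If $Z_j=0$, put $s_j=0$. Otherwise pick $X_i\in J_j$ with the largest $\abs{\xi_i}$, let $I_j$ be its cell, and let $s_j$ be the sign of $\xi_i$; note that $2\abs{\xi_i}-1\geq2Z_j$. Choose $s_0$ so that $s_0\sum_{i:X_i\geq1/2}\xi_i\geq0$. Then
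\[
\sum_iY_i^2-\sum_i(Y_i-f(X_i))^2=\sum_i\big(2\xi_if(X_i)-f^2(X_i)\big)\geq2Z-n\delta^2>0 .
\]
So $0$ is not an LSE. Every other member of $\F$ has squared norm at least $\delta^2/2\geq\frac1{20}(1\wedge(\Lambda/n))$. \qed

\begin{thebibliography}{99}

\bibitem{Bass} R.~F. Bass. Law of the iterated logarithm for set-indexed partial sum processes with finite variance. \emph{Z. Wahrsch. Verw. Gebiete}, 70:591--608, 1985.

\bibitem{BL} W.~Bednorz and R.~Lata{\l}a. On the boundedness of Bernoulli processes. \emph{Ann. of Math.}, 180:1167--1203, 2014.

\bibitem{BMM} W.~Bednorz, R.~Martynek, and R.~Meller. A short proof of the Bernoulli decomposition theorem. arXiv:2609.21476, 2026.

\bibitem{BM} L.~Birg\'e and P.~Massart. Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields}, 97:113--150, 1993.

\bibitem{DLX} Y.~Ding, R.~Li, and L.~Xue. New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841, 2025.

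\bibitem{GLZ} E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, pages 13--38. Birkh\"auser, 2000.

\bibitem{GZ} E.~Gin\'e and J.~Zinn. Some limit theorems for empirical processes. \emph{Ann. Probab.}, 12:929--998, 1984.

\bibitem{HW} Q.~Han and J.~A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319, 2019. arXiv:1706.02410.

\bibitem{KP} A.~K. Kuchibhotla and R.~K. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. \emph{Ann. Statist.}, 50:277--302, 2022. arXiv:1909.02088.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LRS} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{Conference on Learning Theory}, 2015. arXiv:1502.06134.

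\bibitem{Oss} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.}, 15:897--919, 1987.

\bibitem{RS} A.~Rakhlin and K.~Sridharan. Online non-parametric regression. In \emph{Conference on Learning Theory}, 2014.

\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem{vdG} S.~van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\bibitem{vdVW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{vdVW11} A.~W. van der Vaart and J.~A. Wellner. A local maximal inequality under uniform entropy. \emph{Electron. J. Stat.}, 5:192--203, 2011.

\end{thebibliography}

\end{document}
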